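\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm,heightrounded]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tm}{\tilde\mu_{\mathcal{G}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Blow-up for the combined NLS on graphs]{Blow-up above the critical mass for the NLS equation with combined nonlinearities on metric graphs}
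\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the NLS equation with a focusing $L^2$-critical term and a subcritical perturbation on a general metric graph, at masses for which the energy is unbounded from below. If the perturbation is absent or defocusing, every solution with mass $\mu\ge1$ and energy below $-K\mu^3/\ell^2$ blows up in finite time. Here $K$ is an absolute constant and $\ell$ is a lower bound for the lengths of the edges. If the perturbation is defocusing and strong compared with the excess of mass, we determine the exact energy threshold below which the phase space splits into a region of global bounded solutions and a region of blow-up. Finally, negative energy ground states persist slightly beyond the critical mass, as minimizers of the energy among all global solutions.
\end{abstract}

\maketitle

\section{Introduction}

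This paper concerns global existence and blow-up for the Cauchy problem
\begin{equation}\label{nls}
i\partial_t\Phi+\Phi''+|\Phi|^4\Phi+\alpha|\Phi|^{p-2}\Phi=0,\qquad \Phi(0)=u\in H^1(\cG),
\end{equation}
on a metric graph $\cG$ with Kirchhoff conditions, where $p\in(2,6)$, $\alpha\in\R$, and primes denote space derivatives. The graph is connected, its vertices have finite degree, and \emph{all its edges have length at least $\ell>0$}. Unless otherwise stated, it may be compact, contain half-lines, or have infinitely many edges. The flow preserves the mass $\|u\|_2^2$ and the energy
\[
E_\alpha(u)=E_\alpha(u,\cG):=\int_{\cG}\Big(\frac12|u'|^2-\frac16|u|^6-\frac{\alpha}{p}|u|^p\Big).
\]
We write $B_\mu=B_\mu(\cG):=\{u\in H^1(\cG):\|u\|_2^2\le\mu\}$, and denote by $(-T^-(u),T^+(u))$ the maximal interval of existence. We say that the solution \emph{blows up} if both $T^+(u)$ and $T^-(u)$ are finite.

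The stationary problem has been studied in depth. Let $\cE_\alpha(\mu,\cG)$ be the infimum of $E_\alpha$ at mass $\mu$. On non-compact graphs with finitely many edges, this minimization was analyzed by R.~Adami, E.~Serra and P.~Tilli \cite{AST2} for $\alpha=0$, and by D.~Pierotti and N.~Soave \cite{PS} for $\alpha\ne0$; see \cite{SV} for further results and for periodic graphs. These papers single out the critical mass
\[
\tm:=\begin{cases}\mu_{\R^+}=\pi\sqrt3/4&\text{if $\cG$ has a terminal point (a vertex of degree $1$)},\\ \mu_{\R}=\pi\sqrt3/2&\text{otherwise}.\end{cases}
\]
Below $\tm$ the energy is coercive, so that all solutions of \eqref{nls} are global. Above $\tm$ one has $\cE_\alpha(\mu,\cG)=-\infty$, and global minimization gives no further information. Our purpose is to describe the dynamics in this second range.

In the Euclidean space the basic tool is the virial identity \cite{Gl}; see \cite{TVZ} for combined powers. T.~Ogawa and Y.~Tsutsumi \cite{OT1} proved that on $\R$, for $\alpha=0$, every solution with negative energy blows up. Together with a potential well argument \cite{PaSa,BC}, the virial identity also yields sharp thresholds between global existence and blow-up. The method rests on the existence of dilations, and the results on graphs that we know of concern star graphs, which are invariant under dilations. We refer to \cite{GO,HIIS} for virial identities and thresholds, to \cite{HIM} for the counterpart of \cite{OT1}, and to \cite{GLR,BGG} for minimal mass blow-up. On intervals and circles, blow-up was obtained in \cite{Ka,OT2} under additional conditions on the initial datum.

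A bounded edge destroys the dilations, and the theorem of Ogawa and Tsutsumi becomes false: the ground states in \cite{AST2,PS} can have negative energy. One may localize the virial identity. However, the resulting error is under control only while little mass lies in the cut-off region, and a solution with large mass can cross any prescribed region. We overcome this difficulty by letting the solution select the cut-off at each time, through a penalized minimization. Very recently, symmetry and decay assumptions were removed from Euclidean blow-up theorems in \cite{Ya,Neg}. In particular, \cite{Ya} uses a virial multiplier adapted to the mass distribution, and our construction shares this principle.

\subsection{Statement of the main results}

The first result is a blow-up criterion which holds on every graph and involves only the conserved quantities.

\begin{theorem}\label{thm:blow}
There exists an absolute constant $K>0$ with the following property. Let $p\in(2,6)$, $\alpha\le0$, $\mu\ge1$ and $u\in B_\mu$. If
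\[
E_\alpha(u)\le-K\frac{\mu^3}{\ell^2},
\]
then the solution of \eqref{nls} blows up, and $T^+(u)+T^-(u)\le K\mu^2/|E_\alpha(u)|$.
\end{theorem}

No symmetry or decay is required, and the mass is arbitrary. On a star graph $\ell$ can be taken as large as we wish, and we recover blow-up for all negative energies. To discuss optimality, we introduce the \emph{least energy of global solutions}
\[
\cD_\alpha(\mu,\cG):=\inf\{E_\alpha(u):\ u\in B_\mu,\ T^+(u)=+\infty\}.
\]
By Theorem \ref{thm:blow}, for $\alpha\le0$ this level is finite for every mass, in contrast with $\cE_\alpha(\mu,\cG)$. Neither the sign condition on $\alpha$ nor the order $\mu^3/\ell^2$ can be improved.

\begin{proposition}\label{prop:opt}
\begin{itemize}
\item[($i$)] Let $\cG$ be non-compact with finitely many edges, and let $\alpha>0$. Then $\cD_\alpha(\mu,\cG)=-\infty$ for every $\mu\ge\tm$.
\item[($ii$)] Let $\cG$ be a line with one terminal edge of length $\ell$ attached. Then, for every $\mu>\mu_\R$,
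\[
-K\frac{\mu^3}{\ell^2}\le\cD_0(\mu,\cG)\le-\frac{(\mu-\mu_\R)^3}{6\ell^2}.
\]
\end{itemize}
\end{proposition}

\subsection*{The exact threshold for $\alpha<0$}

Let $\alpha<0$ and $\mu>\tm$. Set $X:=\R^+$ if $\cG$ has a terminal point, and $X:=\R$ otherwise. With $v_\lambda(x):=\sqrt\lambda\,v(\lambda x)$, the height of the energy barrier on $X$ is
\begin{equation}\label{def c}
c=c_\alpha(\mu):=\inf\Big\{\max_{\lambda>0}E_\alpha(v_\lambda,X):\ v\in B_\mu(X),\ E_0(v,X)<0\Big\}>0 .
\end{equation}
We also set $P(u):=\frac{|\alpha|}{p}\|u\|_p^p$, $P_*:=\frac{4c}{6-p}$, and
\[
\cA^\pm:=\Big\{u\in B_\mu:\ E_\alpha(u)<c-K\frac{\mu^3}{\ell^2},\ \ \pm(P(u)-P_*)>0\Big\}.
\]

\begin{proposition}\label{prop:rough}
Let $p\in(2,6)$, $\alpha<0$, $\mu>\tm$ and $u\in B_\mu$.
\begin{itemize}
\item[($i$)] If $E_\alpha(u)<c-K\mu^3/\ell^2$, then either $u\in\cA^-$ and the solution is global and bounded in $H^1(\cG)$, or $u\in\cA^+$ and the solution blows up.
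\item[($ii$)] Whatever the energy, if $T^+(u)=+\infty$ then $\liminf_{t\to+\infty}\|\Phi'(t)\|_2$ is bounded by a constant depending only on $p,\alpha,\mu,\ell$ and $E_\alpha(u)$.
\end{itemize}
\end{proposition}

The true barrier between $\cA^-$ and $\cA^+$ depends on the whole graph. It is the mountain pass level
\[
\fm=\fm_\alpha(\mu,\cG):=\inf\Big\{\max_{[0,1]}E_\alpha\circ\Gamma:\ \Gamma\in C([0,1],B_\mu),\ \Gamma(0)\in\cA^-,\ \Gamma(1)\in\cA^+\Big\},
\]
where $B_\mu$ carries the topology of $H^1(\cG)$. Although the graph has no dilations, the dichotomy extends up to this level with no loss.

\begin{theorem}\label{thm:sharp}
For every $p\in(2,6)$ and $M>0$ there exists $\Lambda=\Lambda(p,M)$, independent of $\cG$, such that the following holds. Let $\alpha<0$ and $\tm<\mu\le M$ satisfy
\begin{equation}\label{hyp}
|\alpha|^4\,\ell^{2(6-p)}\ge\Lambda\,(\mu-\tm)^{p-2}.
\end{equation}
Then $|\fm-c|\le C(p)\mu^3/\ell^2$, and for every connected component $\cC$ of $\{u\in B_\mu:E_\alpha(u)<\fm\}$ we have that:
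\begin{itemize}
\item[($i$)] if $\cC$ is bounded in $H^1(\cG)$, then all solutions starting in $\cC$ are global and bounded;
\item[($ii$)] if $\cC$ is unbounded, then all solutions starting in $\cC$ blow up.
\end{itemize}
Statement ($ii$) is false if $\fm$ is replaced by any larger number.
\end{theorem}

In particular, below $\fm$ both global existence and blow-up are stable under perturbations of the datum in $B_\mu$. Condition \eqref{hyp} holds on every graph and for \emph{every} mass above $\tm$ when $|\alpha|$ is large. It also holds on every graph and for \emph{every} $\alpha<0$ when $\mu$ is close to $\tm$. For graphs which admit a cycle covering in the sense of \cite{AST2} (each edge lies on a bounded cycle, or on a path joining two distinct points at infinity), the statement becomes explicit.

\begin{corollary}\label{cor:cycle}
In the setting of Theorem \ref{thm:sharp}, suppose that $\cG$ is non-compact, has finitely many edges, and admits a cycle covering. Then $\fm=c$. If $u\in B_\mu$ and $E_\alpha(u)<c$, the solution is global and bounded when $P(u)<P_*$, and blows up otherwise.
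\end{corollary}

\subsection*{Ground states above the critical mass}

The last result also covers the pure power $\alpha=0$. It shows that ground states keep a global meaning beyond $\tm$: all the competitors with lower energy blow up.

\begin{theorem}\label{thm:gs}
Let $\cG$ be non-compact with finitely many edges, $p\in(2,6)$ and $\alpha\le0$.
\begin{itemize}
\item[($i$)] For every $\eps>0$ there exist $\delta,R>0$ such that, for $u\in B_{\tm+\delta}$ with $E_\alpha(u)\le-\eps$, the solution is global with $\|\Phi'(t)\|_2<R$ for all $t$ if $\|u'\|_2<R$, and blows up otherwise.
\item[($ii$)] Suppose that $\cE_\alpha(\tm,\cG)<0$. Then $\cD_\alpha(\mu,\cG)$ is achieved for every $\mu>\tm$ sufficiently close to $\tm$. The minimizers have mass $\mu$, generate standing waves, and form a compact orbitally stable set.
\end{itemize}
\end{theorem}

By \cite{AST2,PS}, the assumption in ($ii$) holds for instance on every graph with exactly one half-line and no terminal point, if $|\alpha|$ is small. On the tadpole graph with $\alpha=0$, the branch of ground states was already known to continue, as a branch of standing waves, beyond $\mu_\R$ \cite{NP}.

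\begin{remark}
We do not determine the exact threshold when $\alpha=0$, or when \eqref{hyp} fails. The best constant in the energy condition of Theorem \ref{thm:blow} also remains open; by Proposition \ref{prop:opt} it is at least $1/6$.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:pre} contains the virial identity and some estimates on $X$. In Section \ref{sec:blow} we construct the weights and prove Theorem \ref{thm:blow}. Section \ref{sec:def} deals with the case $\alpha<0$, and Section \ref{sec:gs} with Theorem \ref{thm:gs}.

\section{Preliminaries}\label{sec:pre}

Except in Proposition \ref{prop:opt}-($i$), we suppose that $\alpha\le0$, so that $E_\alpha=E_0+P$. Throughout the paper
\[
\sigma:=\frac{p-2}{4}\in(0,1),\qquad b:=\frac{\mu^3}{\ell^2}.
\]

\subsection{The Cauchy problem and the virial identity}

Every point of $\cG$ lies in an interval of length $\ell$, whence
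\begin{equation}\label{sob}
\|u\|_\infty^2\le2\|u\|_2\|u'\|_2+\ell^{-1}\|u\|_2^2 .
\end{equation}
Thus $f(u):=|u|^4u+\alpha|u|^{p-2}u$ is bounded in $H^1$, and Lipschitz in $L^2$, on bounded subsets of $H^1(\cG)$. By the standard theory \cite[Sections 3.5 and 3.7]{Caz}, for every $\alpha\in\R$ problem \eqref{nls} has a unique maximal solution, which is continuous with values in $H^1(\cG)$ and $C^1$ with values in the dual space. Mass and energy are conserved, and $\|\Phi'(t)\|_2\to\infty$ at each finite endpoint of the interval of existence.

By adding vertices of degree $2$, which does not affect the problem, we cut $\cG$ into \emph{segments} with lengths in $[\ell,2\ell]$. A \emph{weight} is a bounded continuous function $a:\cG\to\R$, of class $C^2$ on each segment, such that $a'=0$ at the ends of each segment, $a''=1$ near these ends, and $a''$ is bounded and Lipschitz on $\cG$. We define
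\begin{equation}\label{def Q}
Q_a(u):=\int_\cG a''\Big(|u'|^2-\frac13|u|^6+2\sigma\frac{|\alpha|}{p}|u|^p\Big)+\frac12\int_\cG a'''\re(\bar uu').
\end{equation}

\begin{lemma}\label{lem:virial}
Let $a$ be a weight and let $\Phi$ solve \eqref{nls}. Then $V(t):=\int_\cG a|\Phi(t)|^2$ is of class $C^2$, and $\ddot V=4Q_a(\Phi)$.
\end{lemma}

\begin{proof}
Testing the equation with $a\Phi\in H^1(\cG)$ gives $\dot V=2\im\int a'\bar\Phi\Phi'$. Let $\Delta$ be the Kirchhoff Laplacian, $J_\eps:=(1-\eps\Delta)^{-1}$ and $v:=J_\eps\Phi$, so that $i\partial_tv+v''+J_\eps f(\Phi)=0$. Since $a'$ vanishes at the ends of each segment,
\begin{align*}
\frac{d}{dt}\,2\im\int a'\bar vv'&=-2\re\int\overline{\big(v''+J_\eps f(\Phi)\big)}\,(2a'v'+a''v)\\
&=4\int a''|v'|^2+2\int a'''\re(\bar vv')-2\re\int\overline{J_\eps f(\Phi)}\,(2a'v'+a''v).
\end{align*}
In the second step we also used that $a''v\in H^1(\cG)$ and that $v$ satisfies the Kirchhoff conditions. As $\eps\to0$, we have $v\to\Phi$ in $H^1$ and $J_\eps f(\Phi)\to f(\Phi)$ in $L^2$, locally uniformly in time. It remains to observe that, for $q=6$ and $q=p$,
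\[
\re\int|\Phi|^{q-2}\bar\Phi\,(2a'\Phi'+a''\Phi)=\Big(1-\frac2q\Big)\int a''|\Phi|^q.\qedhere
\]
\end{proof}

\subsection{Basic estimates on the line and on the half-line}

We recall the sharp Gagliardo-Nirenberg inequality on $X$ (see \cite[Section 2]{AST2}):
\begin{equation}\label{GN}
\|v\|_6^6\le3\,\tm^{-2}\,\|v\|_2^4\,\|v'\|_2^2\qquad\forall v\in H^1(X).
\end{equation}

\begin{remark}\label{rmk:star}
By a \emph{star} in $\cG$ we mean a point together with one bounded arc in each direction issuing from it, the arcs being otherwise disjoint and containing no other vertex. A function $v\in H^1(\cG)$ which vanishes outside a star can be regarded as a function on a star graph. This graph has at least two half-lines, unless the center is a terminal point. By the rearrangement inequalities in \cite[Proposition 3.1]{AST1} (the decreasing one if $X=\R^+$, the symmetric one if $X=\R$), there exists $v^*\in H^1(X)$ with the same $L^q$ norms as $v$ and with $\|(v^*)'\|_2\le\|v'\|_2$.
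\end{remark}

For $\alpha<0$ and $\mu>\tm$ we set
\[
\kappa:=\sup_{v\in B_\mu(X)\setminus\{0\}}\frac{-E_0(v,X)}{P(v)^{1/\sigma}},\qquad g(z):=z-\kappa z^{1/\sigma}\quad(z\ge0).
\]

\begin{lemma}\label{lem:c}
Let $\alpha<0$ and $\tm<\mu\le M$. Then $0<\kappa<\infty$, and
\begin{equation}\label{g}
\max g=g(P_*)=c=(1-\sigma)P_*,\qquad\kappa P_*^{1/\sigma}=\sigma P_*.
\end{equation}
Moreover, $c^{\,6-p}\ge C(p,M)^{-1}|\alpha|^4(\mu-\tm)^{2-p}$.
\end{lemma}

\begin{proof}
We have $\kappa>0$ since \eqref{GN} is sharp. Let $v\in B_\mu(X)$ with $E_0(v)<0$. Then $\|v\|_\infty^4\le4\mu\|v'\|_2^2\le\frac43\mu\|v\|_6^6$, so that
\[
\|v\|_6^6\le\|v\|_\infty^{6-p}\|v\|_p^p\le\Big(\frac43\mu\|v\|_6^6\Big)^{1-\sigma}\|v\|_p^p .
\]
By \eqref{GN} we also have $-E_0(v)\le\frac16(1-\tm^2/\mu^2)\|v\|_6^6$. Hence $\kappa\le C(p,M)|\alpha|^{-1/\sigma}(\mu-\tm)$.

Next, $E_0(v_\lambda)=\lambda^2E_0(v)$ and $P(v_\lambda)=\lambda^{2\sigma}P(v)$. Therefore the quotient $k(v)$ in the definition of $\kappa$ is invariant under dilations, and $\max_\lambda E_\alpha(v_\lambda)=\max_z(z-k(v)z^{1/\sigma})$. Taking the infimum in $v$ we find $c=\max g$. The maximum of $g$ is achieved at $z_*=(\sigma/\kappa)^{\sigma/(1-\sigma)}$ and equals $(1-\sigma)z_*$. Thus $z_*=P_*$, and all the claims follow.
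\end{proof}

\begin{lemma}\label{lem:coer}
Let $\alpha<0$ and $e>0$. On the set $\{u\in B_\mu:E_\alpha(u)\le e,\ P(u)\le e\}$, the norm $\|u'\|_2$ is bounded by a constant depending only on $p,\alpha,\mu,\ell,e$.
\end{lemma}

\begin{proof}
By \eqref{sob}, $\|u'\|_2^2\le2e+\frac13\|u\|_\infty^{6-p}\|u\|_p^p\le C(1+\|u'\|_2)^{(6-p)/2}$, and $(6-p)/2<2$.
\end{proof}

\section{Proof of the blow-up criterion}\label{sec:blow}

In this section $\mu\ge1$, and $C$ denotes absolute constants.

\subsection{The weight selected by a function}

We build finitely many weights on each segment. Each of them satisfies $a''=1$ outside two short windows, and we attach a price to it. The prices are such that the windows of the cheapest weight contain little mass.

Let $I$ be a segment of length $2L$, so that $\ell/2\le L\le\ell$. We denote by $x\in[0,L]$ the distance along $I$ from its nearer end, and we regard functions of $x$ as functions on $I$. Let $N:=\lfloor4\mu\rfloor+1$, and
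\[
y_k:=L\Big(1-\sqrt{\frac{k+1}{N+2}}\Big)\quad(-1\le k\le N+1),\qquad d_k:=y_k-y_{k+1}\quad(-1\le k\le N).
\]
The points $y_k$ decrease from $L$ to $0$. The gaps $d_k$ are decreasing as well, and
\begin{equation}\label{gap}
d_k\ge\frac{L}{2\sqrt{(k+2)(N+2)}} .
\end{equation}
For $0\le k\le N$ we consider the windows
\[
W_k:=\{|x-y_k|\le d_k/8\},\qquad\widetilde W_k:=\{|x-y_k|\le d_k/4\}.
\]
The sets $\widetilde W_k$ are pairwise disjoint and avoid $x=0$ and $x=L$. We define
\[
\zeta_k(x):=\sqrt{\frac{12L}{d_k}}\Big(1-\frac{8|x-y_k|}{d_k}\Big)_+,\qquad a_k(x):=\frac{x^2}{2}-\int_0^L(x-y)_+\,\zeta_k(y)^2\,dy .
\]
Since $\int_0^L\zeta_k^2=L$, we have
\[
a_k''=1-\zeta_k^2,\qquad a_k(0)=a_k'(0)=a_k'(L)=0,\qquad|a_k|\le\ell^2 .
\]
The prices are $\pi_0:=0$ and $\pi_{k+1}:=\pi_k+\frac{k+1}{4}Ld_k$. For $u\in B_\mu$ we set
\[
F_{I,k}(u):=\int_Ia_k|u|^2+\pi_k,\qquad\Psi(u):=\sum_I\min_{0\le k\le N}F_{I,k}(u).
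\]
As $\pi_k\ge\pi_0=0$, the minimum on $I$ is at most $\ell^2\int_I|u|^2$ in absolute value. Hence
\begin{equation}\label{Psi}
|\Psi(u)|\le\ell^2\mu,\qquad|\Psi(u)-\Psi(v)|\le\ell^2\big\||u|^2-|v|^2\big\|_1\qquad\forall u,v\in B_\mu .
\end{equation}

Given $u\in B_\mu$, choose a minimizing index $k=k_I$ on every segment $I$. Putting together the corresponding $a_k$, $\zeta_k$, $W_k$, $\widetilde W_k$, we obtain functions $a,\zeta$ on $\cG$ and sets $W\subset\widetilde W\subset\cG$. The function $a$ vanishes at all the vertices, and is a weight. We say that it is \emph{selected by $u$}. Finally, let $\omega:=Ld_{k_I}^{-3}$ on $\widetilde W\cap I$, and $\omega:=0$ outside $\widetilde W$. By \eqref{gap},
\begin{equation}\label{zeta}
\zeta^2\le C\mu,\qquad|\zeta'|^2\le C\omega,\qquad\omega\le C\ell^{-2}\mu^{3/2}(k_I+1)^{3/2}\quad\text{on }I .
\end{equation}

\begin{lemma}\label{lem:sel}
Let $u\in B_\mu$ and let $a$ be selected by $u$. Then
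\begin{equation}\label{small}
\int_{\widetilde W\cap I}|u|^2\le\frac12\quad\text{for every segment }I,\qquad\int_\cG\omega|u|^2\le Cb .
\end{equation}
Moreover, for every real Lipschitz function $\eta$ vanishing outside $\widetilde W$,
\begin{equation}\label{OT}
\int_\cG\eta^2|u|^6\le\frac12\|\eta u'\|_2^2+\frac18\|\eta'u\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $I$. Let $\beta_{-1}:=0$, and $\beta_k:=(a_k-a_{k+1})/(Ld_k)$ for $0\le k<N$. The function $\beta_k$ is non-decreasing in $x$. It equals $0$ to the left of $W_{k+1}$, equals $1$ to the right of $W_k$, and equals $(x-y_{k+1})/d_k$ between these two windows. In particular $\beta_k\ge3/4$ and $\beta_{k-1}\le1/4$ on $\widetilde W_k$. Outside $\widetilde W_k$, either $\beta_{k-1}=0$ or $\beta_k=1$. Therefore
\begin{equation}\label{beta}
\beta_k-\beta_{k-1}\ge\tfrac12\mathbf 1_{\widetilde W_k}\quad\text{on }I .
\end{equation}
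By the choice of the prices,
\[
F_{I,k}(u)-F_{I,k+1}(u)=Ld_k\Big(\int_I\beta_k|u|^2-\frac{k+1}{4}\Big).
\]
Let now $k=k_I$. Comparison with $k-1$ gives $\int_I\beta_{k-1}|u|^2\ge k/4$, and this is trivially true if $k=0$. It follows that $k_I\le4\int_I|u|^2<N$. We can then compare with $k+1$, obtaining $\int_I\beta_k|u|^2\le(k+1)/4$. Subtracting and using \eqref{beta}, we get the first inequality in \eqref{small}.

We have also shown that $\sum_Ik_I\le4\mu$. Treating separately the segments with $k_I=0$ and those with $k_I\ge1$, we deduce from \eqref{zeta} that
\[
\int_\cG\omega|u|^2\le C\ell^{-2}\mu^{3/2}\Big(\mu+\sum_Ik_I^{3/2}\Big)\le C\ell^{-2}\mu^3 .
\]

Inequality \eqref{OT} follows from an argument of \cite{OT1}. Let $J$ be a component of $\widetilde W$, and $m:=\int_J|u|^2\le1/2$. Since $\eta$ vanishes at both ends of $J$, with norms taken on $J$ we have
\[
\big\|\eta|u|^2\big\|_\infty\le\frac12\int_J\big|(\eta|u|^2)'\big|\le\sqrt m\,\Big(\|\eta u'\|_2+\frac12\|\eta'u\|_2\Big).
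\]
Hence $\int_J\eta^2|u|^6\le m^2\big(2\|\eta u'\|_2^2+\frac12\|\eta'u\|_2^2\big)$, and we sum over $J$.
\end{proof}

From now on $K\ge4$ is an absolute constant, large enough for the next lemma and for Lemma \ref{lem:static}.

\begin{lemma}\label{lem:Q}
If $u\in B_\mu$ and $a$ is selected by $u$, then
\[
Q_a(u)\le2\big(E_\alpha(u)-(1-\sigma)P(u)\big)+\|\zeta'u\|_2^2,\qquad\text{and}\qquad\|\zeta'u\|_2^2\le Kb .
\]
\end{lemma}

\begin{proof}
We insert $a''=1-\zeta^2$ in \eqref{def Q} and discard the non-positive term containing $\zeta^2|u|^p$. By \eqref{OT},
\begin{align*}
Q_a(u)&\le2E_0(u)+2\sigma P(u)-\|\zeta u'\|_2^2+\frac13\int\zeta^2|u|^6+\|\zeta u'\|_2\|\zeta'u\|_2\\
&\le2E_0(u)+2\sigma P(u)-\frac13\|\zeta u'\|_2^2+\frac{13}{24}\|\zeta'u\|_2^2 .
\end{align*}
The second estimate follows from \eqref{zeta} and \eqref{small}.
\end{proof}

Along a solution, the selected weight jumps as time goes on. Since $\Psi$ is a minimum, the jumps contribute with the favorable sign to its second derivative.

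\begin{lemma}\label{lem:concave}
Let $\Phi$ be a solution with values in $B_\mu$ on an open interval $J$, and let $\gamma>0$. Suppose that for every $t\in J$ we have $Q_a(\Phi(t))\le-\gamma$ for a weight $a$ selected by $\Phi(t)$. Then $|J|\le2\ell\sqrt{\mu/\gamma}$.
\end{lemma}

\begin{proof}
Let $0<\gamma'<\gamma$. By \eqref{Psi}, the function $\psi(t):=\Psi(\Phi(t))+2\gamma't^2$ is continuous. Fix $t_0\in J$, and let $k_I$ be the indices of the weight given by the assumption at time $t_0$. Only finitely many of them are non-zero, and
\[
\psi(t)\le\psi_0(t):=\sum_IF_{I,k_I}(\Phi(t))+2\gamma't^2=\int_\cG a|\Phi(t)|^2+\text{const}+2\gamma't^2,
\]
with equality at $t_0$. By Lemma \ref{lem:virial}, $\ddot\psi_0(t_0)\le-4\gamma+4\gamma'<0$. Consequently the sum of $\psi$ and an affine function cannot have a local minimum at $t_0$. Since $t_0$ is arbitrary, $\psi$ is concave. If $t\pm\tau\in J$, the inequality $\psi(t+\tau)+\psi(t-\tau)\le2\psi(t)$ and \eqref{Psi} give $4\gamma'\tau^2\le4\ell^2\mu$. We conclude by letting $\gamma'\to\gamma$.
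\end{proof}

\subsection{Proof of Theorem \ref{thm:blow} and of Proposition \ref{prop:opt}}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
The number $\ell$ is only a lower bound for the lengths of the edges. Decreasing it, we can suppose that $E_\alpha(u)=-Kb$. By Lemma \ref{lem:Q}, at every time $Q_a(\Phi(t))\le E_\alpha(u)$ for the selected weights. Lemma \ref{lem:concave} yields
\[
T^+(u)+T^-(u)\le2\ell\sqrt{\frac{\mu}{|E_\alpha(u)|}}=\frac{2\sqrt K\,\mu^2}{|E_\alpha(u)|}\le\frac{K\mu^2}{|E_\alpha(u)|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
($i$) By \cite[Theorem 1.1 and Section 3]{PS}, for $\alpha>0$ we have $\cE_\alpha(\tm,\cG)=-\infty$, while $E_\alpha$ is coercive at every mass smaller than $\tm$. Take $u$ with mass $\tm$ and arbitrarily negative energy. For $0<t<1$ the datum $tu$ generates a global solution, and $E_\alpha(tu)\to E_\alpha(u)$ as $t\to1$.

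($ii$) The lower bound is Theorem \ref{thm:blow}. For the upper one we use a standing wave which is constant on the bounded edge (compare \cite{DJS}). The soliton of $-u''+\lambda u=u^5$ on $\R$ has mass $\mu_\R$, energy $0$ and maximum $(3\lambda)^{1/4}$. We translate it so that it equals $\lambda^{1/4}$ at the vertex, and extend it by this constant on the terminal edge. The resulting function solves the stationary equation with Kirchhoff conditions. It has mass $\mu_\R+\ell\sqrt\lambda$ and energy $-\ell\lambda^{3/2}/6$, and it suffices to take $\sqrt\lambda=(\mu-\mu_\R)/\ell$.
\end{proof}

\section{Proof of the main results in the defocusing case $\alpha<0$}\label{sec:def}

In this section $\alpha<0$ and $\mu>\tm$; in particular $\mu>1$.

\subsection{Proof of Proposition \ref{prop:rough}}

The windows also allow us to compare the energy on $\cG$ with the one on $X$.

\begin{lemma}\label{lem:static}
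Let $u\in B_\mu$, let $W$ be associated with a weight selected by $u$, and let $P_W:=\frac{|\alpha|}{p}\int_W|u|^p$. Then
\[
E_\alpha(u)\ge g(P(u))+\kappa P(u)^{\frac1\sigma-1}P_W+\frac1{16}\int_W\big(|u'|^2+|u|^6\big)-Kb .
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be equal to $\pi/2$ on $W$, equal to $0$ outside $\widetilde W$, and affine in between. Since $d_k\le L$, we have $|\vartheta'|^2\le C\omega$. Set $\chi:=\cos\vartheta$ and $\eta:=\sin\vartheta$. Then $|\chi'|=\eta|\vartheta'|$, so that
\[
|(\chi u)'|^2\le|u'|^2-\frac34\eta^2|u'|^2+5|\vartheta'|^2|u|^2,\qquad1-\chi^6\le3\eta^2 .
\]
Using \eqref{small}, and \eqref{OT} twice, we obtain, with absolute constants,
\begin{align*}
E_0(u)-E_0(\chi u)&\ge\frac38\|\eta u'\|_2^2-\frac12\int\eta^2|u|^6-Cb\\
&\ge\frac18\|\eta u'\|_2^2-Cb\ge\frac1{16}\int_W\big(|u'|^2+|u|^6\big)-Kb .
\end{align*}
The function $\chi u$ vanishes on $W$, and the components of $\cG\setminus W$ are stars. Let $v_j$ be the restrictions of $\chi u$ to these components. By Remark \ref{rmk:star}, $E_0(v_j)\ge-\kappa P(v_j)^{1/\sigma}$. Since $1/\sigma>1$ and $\sum_jP(v_j)\le P(u)-P_W$, it follows that
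\[
E_0(\chi u)\ge-\kappa\big(P(u)-P_W\big)^{1/\sigma}\ge-\kappa P(u)^{1/\sigma}+\kappa P(u)^{\frac1\sigma-1}P_W .
\]
Adding $P(u)$ we get the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
($i$) By Lemma \ref{lem:static} and \eqref{g},
\begin{equation}\label{wall}
u\in B_\mu,\ P(u)=P_*\quad\Longrightarrow\quad E_\alpha(u)\ge c-Kb .
\end{equation}
Hence $\{E_\alpha<c-Kb\}\cap B_\mu=\cA^-\cup\cA^+$, and both sets are invariant under the flow. The set $\cA^-$ is bounded by Lemma \ref{lem:coer}. On the other hand, by Lemma \ref{lem:Q} and \eqref{g}, selected weights satisfy
\begin{equation}\label{QA}
Q_a(u)\le2(E_\alpha(u)-c)+Kb\le-Kb\qquad\forall u\in\cA^+,
\end{equation}
and Lemma \ref{lem:concave} applies.

($ii$) If $(1-\sigma)P(\Phi(t))\ge E_\alpha(u)+Kb$ for all large $t$, then $Q_a(\Phi(t))\le-Kb$ on an unbounded interval, against Lemma \ref{lem:concave}. Thus the opposite inequality holds along a sequence $t_n\to+\infty$, and we use Lemma \ref{lem:coer}.
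\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\mu\le M$. By Lemma \ref{lem:c}, given $\eps\in(0,1/2)$ we can choose $\Lambda=\Lambda(p,M,\eps)$ so that \eqref{hyp} implies
\begin{equation}\label{hyp2}
b\le\eps^2c .
\end{equation}
We assume \eqref{hyp2}, with $\eps$ sufficiently small depending only on $p$ and $M$.

\begin{lemma}\label{lem:level}
It holds $c-Kb\le\fm\le c+C(p)b$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{wall}. By rearrangement, scaling and \eqref{g}, there exists $v\in B_\mu(X)$, non-negative and non-increasing in $|x|$, with $P(v)=P_*$ and $E_0(v)\le-\sigma P_*+b$. Notice that $v(x)^2\le\mu/|x|$. Let $0\le\theta\le1$ be a cut-off function equal to $1$ for $|x|\le\ell/8$ and to $0$ for $|x|\ge\ell/4$, with $|\theta''|\le C\ell^{-2}$. For $w:=\theta v$ we have
\[
\int|w'|^2=\int\big(\theta^2|v'|^2-\theta\theta''v^2\big)\le\int|v'|^2+Cb,\qquad\int(v^6-w^6)\le64\,b .
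\]
If $\lambda\ge1/2$, then $w_\lambda$ is supported in $\{|x|\le\ell/2\}$. We can therefore place it on an edge of $\cG$, with the origin at the midpoint of an interval of length $\ell$ if $X=\R$, and at a terminal point if $X=\R^+$. This gives a path in $B_\mu$ with
\[
E_\alpha(w_\lambda)\le P_*\big(\lambda^{2\sigma}-\sigma\lambda^2\big)+Cb\lambda^2,\qquad P(w_\lambda)=\lambda^{2\sigma}P(w),\qquad0<P(w)\le P_* .
\]
The function $\lambda^{2\sigma}-\sigma\lambda^2$ has its strict maximum $1-\sigma$ at $\lambda=1$, and behaves like $-\sigma\lambda^2$ at infinity. By \eqref{hyp2} with $\eps$ small, we infer that $w_{1/2}\in\cA^-$, that $w_\lambda\in\cA^+$ for large $\lambda$, and that $E_\alpha(w_\lambda)\le c+C(p)b$ along the path.
\end{proof}

For $u\in B_\mu$ we define $\xi(u)$ by $P(u)=(1+\xi(u))P_*$, and we set
\[
\Sigma:=\{u\in B_\mu:E_\alpha(u)<\fm\},\qquad S:=\{u\in\Sigma:|\xi(u)|\le\eps\}.
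\]
In the strip $S$ the error in Lemma \ref{lem:Q} is too large to decide the sign of $Q_a$. We use instead that $Q_a$ is exactly the derivative of the energy along a deformation of the graph. This deformation takes the place of the dilations in the argument of Berestycki and Cazenave \cite{BC}.

\begin{lemma}\label{lem:fiber}
Let $u\in S$ and let $a$ be selected by $u$. Then one of the following alternatives occurs:
\begin{itemize}
\item[($-$)] $u$ is joined to $\cA^-$ by a path in $\Sigma$, and $\xi(u)<\eps$;
\item[($+$)] $u$ is joined to $\cA^+$ by a path in $\Sigma$, $\xi(u)>-\eps$, and
\begin{equation}\label{Qneg}
Q_a(u)\le-\min\{Kb,\ \fm-E_\alpha(u)\}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
If $E_\alpha(u)<c-Kb$, then $u\in\cA^-\cup\cA^+$ and we use \eqref{QA}. Suppose then that $E_\alpha(u)\ge c-Kb$, and write $\xi=\xi(u)$. All the constants below depend only on $p$ and $M$.

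\emph{Step 1: the windows carry little energy.} By Lemma \ref{lem:level} and \eqref{hyp2} we have $E_\alpha(u)=c+O(\eps^2P_*)$, and hence
\begin{equation}\label{E0}
E_0(u)=E_\alpha(u)-P(u)=-(\sigma+\xi)P_*+O(\eps^2P_*).
\end{equation}
By \eqref{g}, $g(P(u))=P_*\big(1+\xi-\sigma(1+\xi)^{1/\sigma}\big)=c+O(\eps^2P_*)$, and $\kappa P(u)^{1/\sigma-1}\ge\sigma2^{1-1/\sigma}$. Thus Lemma \ref{lem:static} yields
\begin{equation}\label{window}
\int_W\big(|u'|^2+|u|^6+|\alpha||u|^p+|a'''|^2|u|^2\big)\le C\eps^2P_* .
\end{equation}
For the last term we used $a'''=-2\zeta\zeta'$, together with \eqref{zeta}, \eqref{small} and \eqref{hyp2}.

\emph{Step 2: the deformation.} By \eqref{zeta}, there exists $s_1=s_1(M)\in(0,1/2]$ such that $j_s:=1-sa''$ takes values in $[1/2,3/2]$ for $|s|\le s_1$. Then $\phi_s(x):=x-sa'(x)$ is a diffeomorphism of each half of each segment, which fixes its ends. We define $u_s$ by
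\[
u_s(\phi_s(x)):=j_s(x)^{-1/2}u(x).
\]
Outside $W$ we have $j_s=1-s$, so that $u_s$ is continuous at the vertices. It has the same mass as $u$. The map $s\mapsto u_s$ is continuous in $H^1(\cG)$: for fixed $a$, this is clear for compactly supported piecewise $C^1$ functions, and the linear maps $u\mapsto u_s$ are uniformly bounded. A change of variables gives
\[
h(s):=E_\alpha(u_s)=\int_\cG j_s^{-2}\Big(\frac12\Big|u'+\frac{sa'''}{2j_s}u\Big|^2-\frac16|u|^6\Big)+\frac{|\alpha|}{p}\int_\cG j_s^{-2\sigma}|u|^p,
\]
where the last term is $P(u_s)$. In particular $h$ is smooth, and comparison with \eqref{def Q} shows that
\[
h'(0)=Q_a(u).
\]
The difference between $h(s)$ and $(1-s)^{-2}E_0(u)+(1-s)^{-2\sigma}P(u)$ is an integral over $W$. This integral and its first two derivatives in $s$ are bounded by a constant times the left hand side of \eqref{window}. The same applies to $P(u_s)-(1-s)^{-2\sigma}P(u)$. By \eqref{E0} we conclude that, in the norm of $C^2([-s_1,s_1])$,
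\begin{equation}\label{expansion}
\begin{split}
h(s)/P_*&=(1+\xi)(1-s)^{-2\sigma}-(\sigma+\xi)(1-s)^{-2}+O(\eps^2),\\
P(u_s)/P_*&=(1+\xi)(1-s)^{-2\sigma}+O(\eps^2).
\end{split}
\end{equation}

\emph{Step 3: conclusion.} The function $H(s):=(1-s)^{-2\sigma}-\sigma(1-s)^{-2}$ satisfies $H(0)=c/P_*$, $H'(0)=0$ and $H''(0)=-4\sigma(1-\sigma)$. Fix $s_0\in(0,s_1]$, independent of $\eps$, such that $H''<0$ on $[-s_0,s_0]$. By \eqref{expansion}, $h/P_*=H+O(\eps)$ in $C^2$. Hence, for $\eps$ small, $h$ is concave on $[-s_0,s_0]$ and $u_{\pm s_0}\in\cA^\pm$. By the definition of $\fm$,
\begin{equation}\label{cross}
\max_{[-s_0,s_0]}h\ge\fm>h(0).
\end{equation}
Moreover $h'(0)/P_*=-2(1-\sigma)\xi+O(\eps^2)$, which is negative if $\xi=\eps$ and positive if $\xi=-\eps$.

If $h'(0)\ge0$, then $\xi<\eps$, and $h\le h(0)$ on $[-s_0,0]$ by concavity. This is alternative ($-$). If $h'(0)<0$, then $\xi>-\eps$, and $h\le h(0)$ on $[0,s_0]$. Furthermore, concavity and \eqref{cross} give $\fm\le h(0)+s_0|h'(0)|$. Since $s_0\le1$, we obtain $Q_a(u)\le-(\fm-E_\alpha(u))$, and alternative ($+$) holds.
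\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The estimate on $\fm$ is Lemma \ref{lem:level}. We note that \eqref{Qneg} also holds for every $u\in\Sigma$ with $\xi(u)>\eps$. Indeed, by Lemmas \ref{lem:Q} and \ref{lem:level} and by \eqref{hyp2}, for $\eps$ small
\[
Q_a(u)\le2\big(\fm-(1+\eps)c\big)+Kb\le-Kb .
\]

The set $\Sigma$ is relatively open in the convex set $B_\mu$. Thus each component $\cC$ is relatively open and path connected, and it is invariant under the flow. We claim that one of the following holds:
\begin{itemize}
\item[($a$)] $\xi<\eps$ on $\cC$;
\item[($b$)] inequality \eqref{Qneg} holds for all $u\in\cC$ and all weights selected by $u$.
\end{itemize}
If $\cC$ does not meet $S$, then either $\xi<-\eps$ on $\cC$ or $\xi>\eps$ on $\cC$, and the claim is clear. Suppose that $\cC$ meets $S$. By the definition of $\fm$, it cannot meet both $\cA^-$ and $\cA^+$. Hence the same alternative of Lemma \ref{lem:fiber} occurs at all points of $\cC\cap S$, for all selected weights. If it is ($-$), then $\xi$ omits the value $\eps$ on $\cC$, and ($a$) follows by connectedness. If it is ($+$), in the same way $\xi>-\eps$ on $\cC$, and ($b$) follows.

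In case ($a$) the component is bounded by Lemma \ref{lem:coer}, and its solutions are global and bounded. In case ($b$) the right hand side of \eqref{Qneg} is a negative constant along each solution. By Lemma \ref{lem:concave} all solutions in $\cC$ blow up, and in particular $\cC$ is unbounded. This proves ($i$) and ($ii$).

Finally, if $e>\fm$, some component of $\{u\in B_\mu:E_\alpha(u)<e\}$ meets both $\cA^+$ and $\cA^-$. By Proposition \ref{prop:rough}, it is unbounded and contains global solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cycle}]
Here $X=\R$. Thanks to the cycle covering, every non-negative function in $H^1(\cG)$ takes almost all its values at least twice, so the symmetric rearrangement can be applied on the whole graph \cite{AST1}. Therefore $E_\alpha(u)\ge g(P(u))$ on $B_\mu$, and $\fm\ge c$. Conversely, compactly supported functions are dense in $B_\mu(\R)$. In the proof of Lemma \ref{lem:level} we can thus replace $w$ by a compactly supported function with $P(w)=P_*$ and $E_0(w)$ arbitrarily close to $-\sigma P_*$, and place the path on a half-line. This gives $\fm\le c$.

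It follows that $P\ne P_*$ on $\Sigma$. A component on which $P<P_*$ is bounded. A component on which $P>P_*$ does not meet $\cA^-$, so that it falls in case ($b$) of the previous proof.
\end{proof}

\section{Proof of Theorem \ref{thm:gs}}\label{sec:gs}

In this section $\cG$ is non-compact with finitely many edges, and $\alpha\le0$. We use three facts from \cite{AST2}. First, $E_0\ge0$ on $B_{\mu_{\R^+}}$. Second, by \cite[Lemma 4.4]{AST2}, if $\cG$ has no terminal point and $u$ has mass $m\le\mu_\R$, then there exists $\theta\in[0,m]$ such that
\begin{equation}\label{modGN}
\|u\|_6^6\le3\Big(\frac{m-\theta}{\mu_\R}\Big)^2\|u'\|_2^2+C_\cG\,\theta^{1/2}.
\end{equation}
Third, by \cite[Lemma 4.2]{AST2}, if $w_n\rightharpoonup0$ in $H^1(\cG)$, then
\begin{equation}\label{weak}
E_0(w_n)\ge\frac12\Big(1-\frac{\|w_n\|_2^4}{\mu_\R^2}\Big)\|w_n'\|_2^2+o(1).
\end{equation}
We also need to know that, near the critical mass, a large derivative forces almost all the mass to concentrate.

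\begin{lemma}\label{lem:conc}
Suppose that $\limsup_n\|u_n\|_2^2\le\tm$, $E_0(u_n)\le0$ and $\|u_n'\|_2\to\infty$. Then there exist connected sets $\Omega_n\subset\cG$ with $|\Omega_n|\to0$ and $\int_{\Omega_n}|u_n|^2\to\tm$.
\end{lemma}

\begin{proof}
Let $t_n:=\|u_n'\|_2^{1/4}$ and $v_n:=(|u_n|-t_n)_+$. The set $\{v_n>0\}$ has measure $O(t_n^{-2})$, so for large $n$ its components are stars. Let $\Omega_n$ be a component on which $u_n$ has the largest mass, and let $m_n$ be this mass. Applying Remark \ref{rmk:star} and \eqref{GN} on each component, we find $\|v_n\|_6^6\le3(m_n/\tm)^2\|u_n'\|_2^2$. For every $\tau>0$ there exists $C_\tau$ such that $|u_n|^6\le(1+\tau)v_n^6+C_\tau t_n^4|u_n|^2$ pointwise. Therefore
\[
3\|u_n'\|_2^2\le\|u_n\|_6^6\le3(1+\tau)\Big(\frac{m_n}{\tm}\Big)^2\|u_n'\|_2^2+C_\tau\|u_n\|_2^2\|u_n'\|_2 .
\]
Letting $n\to\infty$ and then $\tau\to0$, we obtain $\liminf_nm_n\ge\tm$.
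\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}-($i$)]
We use the weights of Section \ref{sec:blow} with the fixed value $\mu=3>\mu_\R$. Let $u_n$ be as in Lemma \ref{lem:conc}, and consider weights selected by $u_n$. The distance between $W$ and $\cG\setminus\widetilde W$ is bounded from below uniformly in $n$. If $\Omega_n$ met $W$ for large $n$, it would lie in one component of $\widetilde W$, which is impossible by \eqref{small} since $\tm>1/2$. Hence $\int_W|u_n|^2\to0$. As $\zeta'$ is uniformly bounded and supported in $W$, Lemma \ref{lem:Q} gives $Q_a(u_n)\le2E_\alpha(u_n)+o(1)$. Recalling that $E_0\le E_\alpha$, we deduce by contradiction that there exist $\delta,R>0$ such that
\begin{equation}\label{outer}
u\in B_{\tm+\delta},\quad E_\alpha(u)\le-\eps,\quad\|u'\|_2\ge R\quad\Longrightarrow\quad Q_a(u)\le-\eps
\end{equation}
for the selected weights. This remains true if $R$ is increased and $\delta$ is decreased.

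Next, the set $Z:=\{u\in B_{\tm}:E_0(u)\le-\eps/2\}$ is bounded. Indeed, it is empty if $\cG$ has a terminal point. Otherwise we argue as in \cite{AST2,PS}: for $u\in Z$, inequality \eqref{modGN} gives
\[
\frac{\theta}{2\mu_\R}\|u'\|_2^2-\frac{C_\cG}{6}\theta^{1/2}\le-\frac\eps2,
\]
which bounds first $\theta$ from below, and then $\|u'\|_2$ from above. We increase $R$ so that $\|u'\|_2<R/2$ on $Z$.

If $\delta$ is small, no $u\in B_{\tm+\delta}$ satisfies both $E_\alpha(u)\le-\eps$ and $\|u'\|_2=R$. Otherwise, with $t^2:=\tm/(\tm+\delta)$, we would have $E_0(tu)\le-\eps+C(R,\cG)\delta$. Thus $tu\in Z$, although $\|tu'\|_2\ge R/2$. Consequently, along the solutions under consideration, $\|\Phi'(t)\|_2$ never takes the value $R$. If it is smaller than $R$, the solution is global. If it is larger, the solution blows up by \eqref{outer} and Lemma \ref{lem:concave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}-($ii$)]
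The assumption excludes terminal points, so that $\tm=\mu_\R$, and $\cE_\alpha(\mu_\R,\cG)$ is finite by \eqref{modGN}. Let $\delta,R$ be given by the proof of ($i$) with $\eps:=-\cE_\alpha(\mu_\R,\cG)/2$. We may still decrease $\delta$, and we suppose that $\delta<\mu_{\R^+}$. For $\mu\in(\mu_\R,\mu_\R+\delta)$ we set
\[
U:=\{u\in B_\mu:\ E_\alpha(u)\le-\eps,\ \|u'\|_2\le R\}.
\]
By the proof of ($i$), $\|u'\|_2<R$ on $U$, and $U$ consists precisely of the data in $B_\mu$ with $E_\alpha\le-\eps$ and $T^+=+\infty$. It contains all the functions with mass $\mu_\R$ and $E_\alpha\le-\eps$, since these lie in $Z$. Hence $\cD:=\cD_\alpha(\mu,\cG)=\inf_UE_\alpha\le-2\eps$.

Let $\{u_n\}$ be any sequence such that
\begin{equation}\label{minseq}
\|u_n'\|_2\le R,\qquad\limsup_n\|u_n\|_2^2\le\mu,\qquad E_\alpha(u_n)\to\cD .
\end{equation}
Up to a subsequence, $u_n\rightharpoonup u$ in $H^1(\cG)$ and almost everywhere. Put $w_n:=u_n-u$ and $m:=\|u\|_2^2$. Then $\limsup\|w_n\|_2^2\le\mu-m$ and $\limsup\|w_n'\|_2\le R$. By the Brezis-Lieb lemma and \eqref{weak},
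\begin{equation}\label{split}
\cD\ge E_\alpha(u)+\frac12\Big(1-\frac{(\mu-m)^2}{\mu_\R^2}\Big)\|w_n'\|_2^2+o(1).
\end{equation}
In particular $E_\alpha(u)\le-2\eps+CR^2\delta<0$, provided that $\delta$ is small. This forces $m>\mu_{\R^+}$, whence $\mu-m<\mu_\R$. Using \eqref{split} again, we infer that $u\in U$, that $E_\alpha(u)=\cD$, and that $\|w_n'\|_2\to0$. If $m<\mu$, then for $t>1$ close to $1$ we would have $tu\in U$ and $E_\alpha(tu)<t^6E_\alpha(u)<\cD$, a contradiction. Thus $m=\mu$, and $u_n\to u$ strongly in $H^1(\cG)$.

This shows that the minimizers form a non-empty compact set and have mass $\mu$. They are local minimizers of $E_\alpha$ at mass $\mu$, and hence generate standing waves. Stability follows as in \cite{CL}. If a sequence of data approaches the set of minimizers, then by ($i$) the corresponding solutions $\Phi_n$ are eventually global, with $\|\Phi_n'(t)\|_2<R$ for all $t$. For arbitrary times $t_n$ the sequence $\Phi_n(t_n)$ satisfies \eqref{minseq}, and therefore its distance from the set of minimizers tends to $0$.
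\end{proof}

\end{document}
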